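\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Besov space estimates\\
for the semigroup of the fractional Dirichlet Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iwabuchi showed that, on any open subset of $\mathbb R^d$, the semigroup
generated by a fractional power of the Dirichlet Laplacian has the smoothing,
continuity, norm equivalence and maximal regularity properties familiar from
Besov spaces on the whole space. We give a short proof of these four theorems
for all indices. The underlying spectral multiplier bound is obtained
pointwise, from a Fourier series, the exponential series and the Gaussian
upper bound at integer times.
\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\mathbb R^d$ ($d\ge1$) is open, with no condition on
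its size or its boundary, and $A$ is the self-adjoint realization of $-\Delta$
in $L^2(\Omega)$ on
$$
\mathcal D(A)=\{f\in H^1_0(\Omega)\mid \Delta f\in L^2(\Omega)\}.
$$
We fix $\alpha>0$. The spectral theorem defines
$$
\Lambda:=A^{\frac{\alpha}{2}},\qquad e^{-t\Lambda}\quad(t\ge0).
$$

Besov spaces adapted to $A$ were constructed by Iwabuchi, Matsuyama and
Taniguchi \cite{IMT-B}, and Iwabuchi \cite{Iw} proved four theorems on the
action of $e^{-t\Lambda}$ in them. Our aim is to prove those theorems by
simpler means. The only property of $A$ that we quote is the classical
domination of its heat kernel by the Gauss kernel. In particular, no lemma of
\cite{Iw,IMT-R,IMT-B} is assumed.

We first describe the spaces. Choose a non-negative
$\phi_0\in C_0^\infty(\mathbb R)$, supported in $[1/2,2]$, such that the
functions $\phi_j:=\phi_0(2^{-j}\,\cdot\,)$, $j\in\mathbb Z$, add up to $1$ on
$(0,\infty)$. Put
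$$
P_j:=\phi_j(\sqrt A),\qquad \Phi_j:=\phi_{j-1}+\phi_j+\phi_{j+1}.
$$
Then $\Phi_j$ is supported in $[2^{j-2},2^{j+2}]$ and $\Phi_j\phi_j=\phi_j$.

\medskip\noindent
{\bf Definition} (\cite{IMT-B}).
{\it {\rm (i)} A function $g$ belongs to $\mathcal Z_0(\Omega)$ if, for every
integer $M\ge0$,
$$
A^Mg\in L^1(\Omega)\cap\mathcal D(A)
\quad\text{and}\quad
\sup_{j\le0}2^{M|j|}\|P_jg\|_{L^1}<\infty .
$$
The topology of $\mathcal Z_0(\Omega)$ is given by the norms
$$
\rho_M(g):=\|g\|_{L^1}+\sup_{j\in\mathbb Z}2^{M|j|}\|P_jg\|_{L^1},
\qquad M\in\mathbb N,
$$
and $\mathcal Z_0'(\Omega)$ is its dual.

\noindent
{\rm (ii)} For $s\in\mathbb R$ and $1\le p,q\le\infty$, the space
$\dot B^s_{p,q}(A)$ consists of the $f\in\mathcal Z_0'(\Omega)$ for which
$$
\|f\|_{\dot B^s_{p,q}}
:=\big\|\{2^{sj}\|P_jf\|_{L^p}\}_{j\in\mathbb Z}\big\|_{\ell^q}<\infty .
$$}

The operators $P_j$, $\Lambda^\sigma$ and $e^{-t\Lambda}$ act on
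$\mathcal Z_0'(\Omega)$ by duality, as we verify in Section 2.

\medskip
The four theorems follow. In each of them the regularity indices are
arbitrary real numbers, and $p,q,r$, with or without subscripts, range over
$[1,\infty]$. The first extends the smoothing estimates for the heat equation
in $\mathbb R^d$ (see \cite{BCD,KOT}).

\begin{thm}\label{thm:bdd}
{\rm (i)} For $t\ge0$ and $f\in\dot B^s_{p,q}(A)$,
\begin{equation}\label{eq:bdd}
\|e^{-t\Lambda}f\|_{\dot B^s_{p,q}}\le C\|f\|_{\dot B^s_{p,q}} .
\end{equation}
{\rm (ii)} Suppose that $p_1\le p_2$ and
$\kappa:=d\big(\frac1{p_1}-\frac1{p_2}\big)+s_2-s_1>0$. Then, for $t>0$ and
$f\in\dot B^{s_1}_{p_1,q_1}(A)$,
\begin{equation}\label{eq:smooth}
\|e^{-t\Lambda}f\|_{\dot B^{s_2}_{p_2,q_2}}
\le Ct^{-\frac{\kappa}{\alpha}}\|f\|_{\dot B^{s_1}_{p_1,q_1}} .
\end{equation}
\end{thm}

The second describes the behavior at $t=0$. As in the whole space, the case
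$q=\infty$ calls for a weak formulation.

\begin{thm}\label{thm:cont}
Let $f\in\dot B^s_{p,q}(A)$ and $1/p+1/p'=1$.

\noindent
{\rm (i)} If $q<\infty$, then
$\|e^{-t\Lambda}f-f\|_{\dot B^s_{p,q}}\to0$ as $t\to0$.

\noindent
{\rm (ii)} If $q=\infty$, then for every $g\in\dot B^{-s}_{p',1}(A)$
$$
\lim_{t\to0}\sum_{j\in\mathbb Z}\int_\Omega
P_j(e^{-t\Lambda}f-f)\,\overline{\Phi_j(\sqrt A)g}\,dx=0 .
$$
\end{thm}

\noindent
{\bf Remark.} In \cite{Iw} it is also assumed that $s_2\ge s_1$ in
Theorem~\ref{thm:bdd} (ii) and that $p>1$ in Theorem~\ref{thm:cont} (ii).
Neither condition is needed.

\medskip
The third is the analogue of the description of Besov norms on $\mathbb R^d$
by the heat flow.

\begin{thm}\label{thm:equiv}
Let $s_0>s/\alpha$, and let $X$ be $L^p(\Omega)$ or $\dot B^0_{p,r}(A)$.
Then, for $f\in\dot B^s_{p,q}(A)$,
\begin{equation}\label{eq:equiv}
C^{-1}\|f\|_{\dot B^s_{p,q}}
\le\Big\|\,t^{-\frac s\alpha}\big\|(t\Lambda)^{s_0}e^{-t\Lambda}f\big\|_X
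\Big\|_{L^q((0,\infty),\frac{dt}{t})}
\le C\|f\|_{\dot B^s_{p,q}} .
\end{equation}
\end{thm}

The fourth gives maximal regularity for $\partial_tu+\Lambda u=f$, including
the non-reflexive endpoints.

\begin{thm}\label{thm:maxi}
Given $u_0\in\dot B^{s+\alpha-\frac\alpha q}_{p,q}(A)$ and
$f\in L^q(0,\infty;\dot B^s_{p,q}(A))$, set
$$
u(t):=e^{-t\Lambda}u_0+\int_0^te^{-(t-\tau)\Lambda}f(\tau)\,d\tau .
$$
Then
\begin{equation}\label{eq:maxi}
\|\partial_tu\|_{L^q(0,\infty;\dot B^s_{p,q})}
+\|\Lambda u\|_{L^q(0,\infty;\dot B^s_{p,q})}
\le C\|u_0\|_{\dot B^{s+\alpha-\frac\alpha q}_{p,q}}
+C\|f\|_{L^q(0,\infty;\dot B^s_{p,q})} .
\end{equation}
\end{thm}

The difficulty in these theorems is to bound $F(2^{-j}\sqrt A)$ outside $L^2$,
uniformly in $j$, for smooth compactly supported $F$. The proof in \cite{Iw}
follows Jensen and Nakamura \cite{JN} and \cite{IMT-R}. It uses amalgam
spaces, commutator estimates for the unitary group of a resolvent, duality and
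interpolation. A second route extends the Gaussian bound to complex times by
the Phragm\'en--Lindel\"of principle \cite{DOS,IO}. A third uses finite speed
of propagation for the wave equation \cite{CGT,CD}. For heat kernels with slow
decay, Merz \cite{Me} has recently combined the Helffer--Sj\"ostrand formula
with a quantitative Jaffard lemma.

The most elementary earlier argument that we know, and the closest to ours, is
that of Hebisch \cite{He}, which builds on the functional calculus of Dixmier
\cite{Di} and Hulanicki \cite{Hu}. The symbol is expanded in a Fourier series
in $T=e^{-A}$, and the kernel of $e^{inT}T$ is estimated in weighted Schur
norms. The region near the diagonal is handled by the Cauchy--Schwarz
inequality and the spectral theorem, and the remaining region by the
exponential series in an algebra of exponentially weighted kernels.

We borrow this expansion and the use of two competing bounds. The
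simplification is to put a factor $T$ on each side and to read $T^k$ as the
heat operator at time $k$. Both bounds then hold pointwise, and each is
immediate:
$$
\big|(Te^{inT}T)(x,y)\big|\le\min\big\{1,\ e^{2+e|n|-|x-y|}\big\}.
$$
Weighted norms and the decomposition of space are no longer needed. It only
remains to cut the Fourier series where $|n|$ is comparable to $|x-y|$, as one
does with finite propagation speed or with Lieb--Robinson bounds on lattices
(see \cite{CGT} and \cite[Section 4.1]{JTD}). Young's inequality then gives
all $L^{p_1}$--$L^{p_2}$ estimates at once, so no interpolation or separate
embedding theorem is required.

The resulting kernel estimate is itself known; in \cite[Section 2]{CD}, for
instance, it is deduced from weighted Schur bounds. Our proof uses $d+2$
derivatives of $F$, where \cite{He} uses about $(d+1)/2$. This costs nothing
here, since all our symbols are smooth. The passage from the kernel estimate
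to the theorems is the usual Littlewood--Paley argument, as in \cite{BCD,Iw}.

\medskip
Section 2 contains the kernel estimate and its consequence for dyadic blocks.
Theorems \ref{thm:bdd}--\ref{thm:maxi} are deduced in Sections 3--6.

\medskip
We write $L^p$ for $L^p(\Omega)$ and omit $\Omega$ from $\mathcal Z_0$ and
$\mathcal Z_0'$. The pairing $\langle\cdot,\cdot\rangle$ extends the inner
product of $L^2$. Symbols are real-valued functions of a variable $\lambda>0$.
This determines the corresponding operators because $A$ is injective: if
$Ag=0$, the zero extension of $g$ lies in $H^1(\mathbb R^d)$ and has zero
gradient. The constants in the theorems depend only on $d$, $\alpha$, $\phi_0$
and the indices.

\section{Preliminary}

The operator $e^{-tA}$ has an integral kernel $H_t$ with
\begin{equation}\label{eq:gauss}
0\le H_t(x,y)\le\gamma_t(x-y),\qquad
\gamma_t(x):=(4\pi t)^{-\frac d2}e^{-\frac{|x|^2}{4t}},
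\end{equation}
for $t>0$ and $x,y\in\Omega$ (see \cite[Section 2.1]{Da}).

\begin{lem}\label{lem:kernel}
Let $F\in C_0^\infty(\mathbb R)$ be supported in $[1/4,4]$, and let
$j\in\mathbb Z$. Then $F(2^{-j}\sqrt A)$ has an integral kernel $K$ such that,
almost everywhere,
\begin{equation}\label{eq:kernel}
|K(x,y)|\le C\|F\|_{C^{d+2}}\,\frac{2^{jd}}{(1+2^j|x-y|)^{d+1}},
\end{equation}
where $C$ depends only on $d$.
\end{lem}

\noindent
{\bf Proof.} Dilation turns $4^{-j}A$ into the Dirichlet Laplacian of
$2^j\Omega$, so we may take $j=0$. Let $T:=e^{-A}$. Define
$G(\mu):=\mu^{-2}F(\sqrt{-\log\mu})$ for $0<\mu<1$, and $G:=0$ on the rest of
$[-\pi,\pi]$. This function is smooth and supported in $[e^{-16},e^{-1/16}]$.
Hence its Fourier coefficients satisfy
$|c_n|\le C\|F\|_{C^{d+2}}(1+|n|)^{-d-2}$, and
\begin{equation}\label{eq:series}
F(\sqrt A)=T\,G(T)\,T=\sum_{n\in\mathbb Z}c_n\,Te^{inT}T
\end{equation}
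in the operator norm of $L^2$.

Write $R=|x-y|$. Since $R^2/(4t)\ge R-t$, \eqref{eq:gauss} gives
$H_t(x,y)\le e^{t-R}$ for $t\ge1$. By the exponential series, $Te^{inT}T$
therefore has the kernel
\begin{equation}\label{eq:far}
K_n=\sum_{k=0}^\infty\frac{(in)^k}{k!}H_{k+2},
\qquad\text{and}\qquad |K_n(x,y)|\le e^{2+e|n|-R}.
\end{equation}
On the other hand, $e^{inT}$ is unitary and $\|\gamma_1\|_{L^2(\mathbb R^d)}\le1$.
Thus, for $v,w\in L^1\cap L^2$,
$$
|\langle Te^{inT}Tv,w\rangle|\le\|Tv\|_{L^2}\|Tw\|_{L^2}
\le\|v\|_{L^1}\|w\|_{L^1},
$$
which means that $|K_n|\le1$ almost everywhere.

By \eqref{eq:series}, $F(\sqrt A)$ has the kernel $K=\sum_nc_nK_n$. Use
\eqref{eq:far} when $|n|\le R/6$, in which case $e|n|\le R/2$, and use
$|K_n|\le1$ otherwise:
$$
|K(x,y)|\le e^{2-R/2}\sum_{n\in\mathbb Z}|c_n|+\sum_{|n|>R/6}|c_n|
\le C\|F\|_{C^{d+2}}(1+R)^{-d-1}.
$$
This proves \eqref{eq:kernel}. \hfill$\Box$

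\medskip
We let $F(2^{-j}\sqrt A)$ act on every $L^p$ through its kernel. For
$m\in C^\infty((0,\infty))$ put
$$
[m]_j:=\|m(2^j\,\cdot\,)\|_{C^{d+2}([1/4,4])}.
$$
Lemma~\ref{lem:kernel} and Young's inequality give, for
$1\le p_1\le p_2\le\infty$,
\begin{equation}\label{eq:young}
\|(m\Phi_j)(\sqrt A)\|_{L^{p_1}\to L^{p_2}}
\le C[m]_j\,2^{jd(\frac1{p_1}-\frac1{p_2})},
\end{equation}
and the same bound holds with $\phi_j$ in place of $\Phi_j$. For
$\sigma\in\mathbb R$ and $t\ge0$, differentiation gives
\begin{equation}\label{eq:symbol}
\big[\lambda^{\alpha\sigma}e^{-t\lambda^\alpha}\big]_j
\le C2^{\alpha\sigma j}(1+t2^{\alpha j})^{d+2}e^{-4^{-\alpha}t2^{\alpha j}}
\le C2^{\alpha\sigma j}e^{-ct2^{\alpha j}},
\end{equation}
where $c:=4^{-\alpha}/2$.

Call $m$ {\it admissible} if $[m]_j=O(2^{N|j|})$ for some $N\in\mathbb N$.
The admissible symbols form an algebra, which contains
$C_0^\infty((0,\infty))$ and the symbols in \eqref{eq:symbol}. The next lemma
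serves only to give a meaning to our operators on distributions
(cf.\ \cite{IMT-B}).

\begin{lem}\label{lem:test}
If $m$ is admissible, then $m(\sqrt A)$ is continuous from $\mathcal Z_0$ to
$\mathcal Z_0$. Each $P_j$ is continuous from $L^1$ to $\mathcal Z_0$, and
$g=\sum_jP_jg$ in $\mathcal Z_0$ for every $g\in\mathcal Z_0$.
\end{lem}

\noindent
{\bf Proof.} Consider any $g\in L^2$ such that $\|P_jg\|_{L^1}=O(2^{-M|j|})$
for all $M$. Every $g\in\mathcal Z_0$ is of this kind, by \eqref{eq:young} and
the identity $P_jg=(\lambda^{-2M}\phi_j)(\sqrt A)A^Mg$. By \eqref{eq:young},
the $L^1$ and $L^2$ norms of $m(\sqrt A)P_jg=(m\Phi_j)(\sqrt A)P_jg$ are at
most $C2^{(N+d)|j|}\|P_jg\|_{L^1}$. Since $g=\sum_jP_jg$ in $L^2$ and
$m(\sqrt A)$ is closed, summation shows that $m(\sqrt A)g$ is defined, lies in
$L^1\cap L^2$, and satisfies
$$
\rho_M\big(m(\sqrt A)g\big)\le C\rho_{M+N+d+1}(g).
$$
Applying this also to the symbols $\lambda^{2k}$ and $\lambda^{2k}m$,
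$k\ge0$, we see that $g$ and $m(\sqrt A)g$ belong to $\mathcal Z_0$. The first
assertion follows.

If $g\in L^1$, then $P_jg\in L^1\cap L^2$ and $P_kP_jg=0$ for $|k-j|>1$. So
$P_jg\in\mathcal Z_0$ by what we have just proved, and
$$
\rho_M(P_jg)\le C2^{M|j|}\|P_jg\|_{L^1}\le C2^{M|j|}\|g\|_{L^1}.
$$
For $g\in\mathcal Z_0$ the middle expression is summable in $j$, which gives
the last assertion. \hfill$\Box$

\medskip
For $f\in\mathcal Z_0'$ we can now define $m(\sqrt A)f\in\mathcal Z_0'$ and
the function $P_jf\in L^\infty$ by
$$
\langle m(\sqrt A)f,g\rangle:=\langle f,m(\sqrt A)g\rangle
\quad(g\in\mathcal Z_0),\qquad
\int_\Omega P_jf\,\overline g\,dx:=\langle f,P_jg\rangle\quad(g\in L^1).
$$
Lemma~\ref{lem:test} gives $f=\sum_jP_jf$ in $\mathcal Z_0'$. In particular
$m(\sqrt A)f=\sum_j(m\phi_j)(\sqrt A)f$, which is the definition adopted in
\cite{Iw}. If $\sum_j\|P_jf\|_{L^p}<\infty$, we identify $f$ with the $L^p$
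function $\sum_jP_jf$. (For $p=\infty$ and $\Omega=\mathbb R^d$, this fixes an
additive constant.)

\begin{lem}\label{lem:block}
Let $m$ be admissible, $f\in\mathcal Z_0'$, $j\in\mathbb Z$ and
$1\le p_1\le p_2\le\infty$. Then
\begin{equation}\label{eq:block}
\|P_jm(\sqrt A)f\|_{L^{p_2}}
\le C[m]_j\,2^{jd(\frac1{p_1}-\frac1{p_2})}\|P_jf\|_{L^{p_1}} .
\end{equation}
In particular, for $\sigma\in\mathbb R$ and $t\ge0$,
\begin{equation}\label{eq:decay}
\|P_j\Lambda^\sigma e^{-t\Lambda}f\|_{L^{p_2}}
\le C2^{\alpha\sigma j+jd(\frac1{p_1}-\frac1{p_2})}e^{-ct2^{\alpha j}}
\|P_jf\|_{L^{p_1}} .
\end{equation}
\end{lem}

\noindent
{\bf Proof.} The identity $m(\sqrt A)P_j=P_j\,(m\Phi_j)(\sqrt A)$ holds on
$L^1\cap L^2$, hence on $L^1$. Its adjoint reads
$P_jm(\sqrt A)f=(m\Phi_j)(\sqrt A)P_jf$. Now apply \eqref{eq:young} and
\eqref{eq:symbol}. \hfill$\Box$

\section{Proof of Theorem \ref{thm:bdd}}

{\bf Proof of \eqref{eq:bdd}.} Take $\sigma=0$ and $p_1=p_2=p$ in
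\eqref{eq:decay}, multiply by $2^{sj}$, and take the $\ell^q$ norm.
\hfill$\Box$

\medskip\noindent
{\bf Proof of \eqref{eq:smooth}.} By \eqref{eq:decay},
$$
\|e^{-t\Lambda}f\|_{\dot B^{s_2}_{p_2,1}}
\le C\|f\|_{\dot B^{s_1}_{p_1,\infty}}
\sum_{j\in\mathbb Z}2^{\kappa j}e^{-ct2^{\alpha j}} .
$$
Bound the exponential by $1$ if $t2^{\alpha j}\le1$, and by
$C(t2^{\alpha j})^{-2\kappa/\alpha}$ otherwise. Since $\kappa>0$, each of the
two resulting geometric series is at most $Ct^{-\kappa/\alpha}$. The
inclusions $\ell^1\subset\ell^{q_2}$ and $\ell^{q_1}\subset\ell^\infty$ finish
the proof. \hfill$\Box$

\section{Proof of Theorem \ref{thm:cont}}

Integrating \eqref{eq:symbol} with $\sigma=1$ in time, we get
$[e^{-t\lambda^\alpha}-1]_j\le C\min\{1,t2^{\alpha j}\}$. Hence, by
\eqref{eq:block},
\begin{equation}\label{eq:diff}
\|P_j(e^{-t\Lambda}f-f)\|_{L^p}\le C\min\{1,t2^{\alpha j}\}\|P_jf\|_{L^p}.
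\end{equation}

\noindent
{\bf Proof of (i).} This follows from \eqref{eq:diff} and dominated
convergence in $\ell^q$. \hfill$\Box$

\medskip\noindent
{\bf Proof of (ii).} By \eqref{eq:diff} and H\"older's inequality, the modulus
of the sum in question is at most
$$
C\|f\|_{\dot B^s_{p,\infty}}\sum_{j\in\mathbb Z}
\min\{1,t2^{\alpha j}\}\,2^{-sj}\|\Phi_j(\sqrt A)g\|_{L^{p'}} .
$$
Since $\sum_j2^{-sj}\|\Phi_j(\sqrt A)g\|_{L^{p'}}\le
C\|g\|_{\dot B^{-s}_{p',1}}$, dominated convergence applies again.
\hfill$\Box$

\section{Proof of Theorem \ref{thm:equiv}}

Put $h(t):=(t\Lambda)^{s_0}e^{-t\Lambda}f$ and $a_j:=2^{sj}\|P_jf\|_{L^p}$.
The intervals $I_k:=\{t\mid 1\le t2^{\alpha k}<2^\alpha\}$, $k\in\mathbb Z$,
partition $(0,\infty)$, and each has measure $\alpha\log2$ for $dt/t$. We
claim that, for $t\in I_k$,
\begin{equation}\label{eq:two}
C^{-1}a_k\le t^{-\frac s\alpha}\|h(t)\|_X\le C\sum_{j\in\mathbb Z}w_{j-k}\,a_j,
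\qquad w_l:=2^{(\alpha s_0-s)l}e^{-c2^{\alpha l}} .
\end{equation}
Since $\alpha s_0>s$, the sequence $w$ is summable. Taking $L^q(dt/t)$ norms
in \eqref{eq:two} and using Young's inequality on $\mathbb Z$ therefore gives
\eqref{eq:equiv}, also for $q=\infty$.

\medskip\noindent
{\bf Proof of \eqref{eq:two}.} On $I_k$, the factor $t^{-s/\alpha}$ is
comparable to $2^{sk}$. By \eqref{eq:decay},
$$
2^{sk}\|P_jh(t)\|_{L^p}\le Cw_{j-k}\,a_j .
$$
Thus $\sum_j\|P_jh(t)\|_{L^p}$ is finite. This sum dominates $\|h(t)\|_X$ for
either choice of $X$, and the upper bound follows.

For the lower bound, let
$m(\lambda):=(t\lambda^\alpha)^{-s_0}e^{t\lambda^\alpha}\Phi_k(\lambda)$. Then
$P_kf=P_km(\sqrt A)h(t)$, and $[m]_k\le C$ because
$1\le t2^{\alpha k}<2^\alpha$. By \eqref{eq:block},
$$
\|P_kf\|_{L^p}\le C\|P_kh(t)\|_{L^p}\le C\|h(t)\|_X,
$$
where for $X=L^p$ the last step uses \eqref{eq:young}. \hfill$\Box$

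\section{Proof of Theorem \ref{thm:maxi}}

The integral defining $u$ is taken in $\mathcal Z_0'$. It exists by
\eqref{eq:bdd}, because \eqref{eq:young} gives, for an integer $M>|s|+d$,
$$
|\langle v,g\rangle|
\le\sum_{j\in\mathbb Z}\|P_jv\|_{L^p}\|\Phi_j(\sqrt A)g\|_{L^{p'}}
\le C\|v\|_{\dot B^s_{p,q}}\,\rho_M(g)\qquad(g\in\mathcal Z_0).
$$

\noindent
{\bf Proof of \eqref{eq:maxi}.} Let
$b_j(t):=2^{\alpha j}e^{-ct2^{\alpha j}}$. By \eqref{eq:decay} with
$\sigma=1$,
$$
\|P_j\Lambda u(t)\|_{L^p}\le Cb_j(t)\|P_ju_0\|_{L^p}
+C\int_0^tb_j(t-\tau)\|P_jf(\tau)\|_{L^p}\,d\tau .
$$
We have $\|b_j\|_{L^q(0,\infty)}\le C2^{(\alpha-\frac\alpha q)j}$ and
$\|b_j\|_{L^1(0,\infty)}=1/c$. Young's inequality in time yields
$$
\|P_j\Lambda u\|_{L^q(0,\infty;L^p)}
\le C2^{(\alpha-\frac\alpha q)j}\|P_ju_0\|_{L^p}
+C\|P_jf\|_{L^q(0,\infty;L^p)} .
$$
Multiply by $2^{sj}$ and take the $\ell^q$ norm. The norms in $j$ and in $t$
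have the same exponent, so they may be interchanged, also when $q=\infty$.
This proves the bound for $\Lambda u$.

For the time derivative, put
$S_j(t):=(e^{-t\lambda^\alpha}\Phi_j)(\sqrt A)$, so that
$$
P_ju(t)=S_j(t)P_ju_0+\int_0^tS_j(t-\tau)P_jf(\tau)\,d\tau .
$$
By \eqref{eq:young}, $S_j$ is continuously differentiable on $[0,\infty)$ in
the operator norm of $L^p$, and its derivative is obtained by differentiating
the symbol. Also $S_j(0)P_j=P_j$. Therefore $P_ju$ is locally absolutely
continuous in $L^p$, with $\partial_tP_ju=P_j(f-\Lambda u)$ almost everywhere.
Consequently $u(t)-u_0$ and $\int_0^t(f-\Lambda u)\,d\tau$ have the same
dyadic blocks, and so they coincide in $\mathcal Z_0'$. Thus
$\partial_tu=f-\Lambda u$, and the bound for $\partial_tu$ follows from the
one for $\Lambda u$. \hfill$\Box$

\end{document}
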